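# Galois corings, invertible entwinings, and a finite Hopf algebroid with non-bijective antipode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm characterized internal bialgebroids by entwining structures and by corings. We strengthen this to a characterization of finite Hopf algebroids. When the base carries a right character whose twist has an inner power, the entwining is invertible if and only if the coring is Galois, if and only if there is an invertible antipode. The condition on the twist cannot be dropped. Over every nonzero commutative ring we construct a Hopf algebroid that is finitely generated and projective over its base in all four senses and has a non-bijective antipode. This answers a question of Böhm in the negative.

## 1. Results

Let $\mathcal M$ be a symmetric monoidal category with coequalizers preserved by the monoidal product. Consider monoids $R,H$ in $\mathcal M$, commuting monoid morphisms $s:R\to H$ and $t:R^{\rm op}\to H$, and an $R$-coring structure $(\Delta,\varepsilon)$ on the bimodule $r\cdot h\cdot r'=s(r)t(r')h$. Write $\Delta(h)=h_1\otimes h_2$.

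The main theorem of [1] (Theorem 6.1) says that the following are equivalent:

* **(E)** $\varepsilon$ is epi, and $\psi(a\otimes b)=a_1b\otimes a_2$ is well defined and is an entwining.
* **(C)** $\varepsilon$ is epi, and the diagonal left action is well defined and makes $H\otimes_RH$, with its canonical right action, coproduct and counit, an $H$-coring.
* **(B)** $H$ is a left bialgebroid.

The coring is Galois exactly when $\kappa(a\otimes b)=a_1\otimes a_2b$ is invertible [1, Corollary 6.5].

### Previously known results

For a Hopf algebra, $\psi$ is invertible exactly when the antipode is. This is automatic for:

* finitely generated projective Hopf algebras [8];
* finite Hopf algebras in braided categories [14];
* finite-dimensional weak Hopf algebras [3];
* noetherian Hopf algebras [12].

Böhm asked whether it is automatic for finitely generated projective Hopf algebroids, and gave a criterion in terms of integrals [2, Introduction and §4].

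Schauenburg proved that the dual of a finite bialgebroid with invertible $\kappa$ satisfies one of the two Hopf conditions. His two-sided results on duals and doubles assume that both $\kappa$ and $\psi$ are invertible [11, Theorems 2.1–2.3]. So do the corresponding results in [4, 5]. I know of no earlier answer to Böhm's question, or to the question whether finiteness makes one of these two assumptions redundant.

### New results

A one-sided $R$-module is *finite* if it has a dual in the bicategory of bimodules. For $\mathcal M=k\text{-Mod}$ this means finitely generated and projective. We call $H$ *finite* if all four modules given by $s(r)h$, $t(r)h$, $hs(r)$ and $ht(r)$ are finite.

A *right character with twist* $\theta\in\operatorname{Aut}R$ is a right $H$-action $\triangleleft$ on $R$ such that
$$r\triangleleft s(r')=rr',\qquad r\triangleleft t(r')=\theta(r')r .$$
Every Hopf algebroid has one, with twist determined by $S^2s=s\theta^{-1}$.

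**Theorem 1.** *Suppose $H$ is finite and has a right character with twist $\theta$. Assume either*

*(a) $\theta^m$ is inner for some $m\ge1$, or*

*(b) $\mathcal M=k\text{-Mod}$ and $R$ is left or right Artinian.*

*Then the following are equivalent.*

1. *(E) holds and the entwining is invertible.*
2. *(C) holds and the coring is Galois.*
3. *$H$ is the left bialgebroid of a Hopf algebroid.*
4. *$H$ is the left bialgebroid of a Hopf algebroid with invertible antipode.*

*Moreover, the antipode of any finite Hopf algebroid satisfying (a) or (b) is invertible.*

**Theorem 2.** *Over every nonzero commutative ring $k$ there is a finite Hopf algebroid whose antipode is not bijective. Its coring is Galois and its entwining is not invertible.*

Under the hypotheses of Theorem 1, the Galois property alone therefore makes the dual entwining of [1, Theorem 7.1] invertible, and the second Hopf assumption in [11] is redundant. By Theorem 2, finiteness and an antipode do not imply that assumption.

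## 2. Conventions

Sections 2–4 use element notation in $\mathcal M$. All formulas are multilinear, so they define morphisms. Identities may be checked on simple tensors, because the canonical maps onto module tensor products are coequalizers preserved by the monoidal product. A functional on a finite module means a generalized element of its dual.

Let $H$ be a left bialgebroid. We use the Takeuchi identity $h_1t(r)\otimes h_2=h_1\otimes h_2s(r)$ freely. Left $H$-modules form a monoidal category. The product $X\otimes Y$ has the relation $t(r)x\otimes y=x\otimes s(r)y$ and the diagonal action. The unit is $R$, with $h\triangleright r=\varepsilon(hs(r))$.

The symbol $\otimes_s$ denotes the relation $hs(r)\otimes x=h\otimes s(r)x$, and $\otimes_t$ is defined likewise. There are left $H$-linear maps
$$\kappa_X:H\otimes_tX\to H\otimes X,\quad h\otimes x\mapsto h_1\otimes h_2x,$$
$$\psi_X:H\otimes_sX\to X\otimes H,\quad h\otimes x\mapsto h_1x\otimes h_2 .$$
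We have $\kappa=\kappa_H$ and $\psi=\psi_H$. If $\kappa$ is invertible, so is every $\kappa_X=\kappa\otimes_HX$.

In any monoidal category, a left dual $X^*$ comes with $\mathrm{ev}:X^*\otimes X\to1$ and $\mathrm{coev}:1\to X\otimes X^*$. Thus $X^*\otimes-$ is left adjoint to $X\otimes-$, and $-\otimes X$ is left adjoint to $-\otimes X^*$.

We use Hopf algebroids in the sense of [2]; see [13] for the internal version. The first axiom in [2] lets us identify the right base with $R^{\rm op}$, so that the right target is $s$ and the right source is $t'=t\theta^{-1}$ for an automorphism $\theta$. A Hopf algebroid structure on $H$ then consists of the following.

* A right bialgebroid structure, with counit $\partial$ and coproduct $\Delta'(h)=h^1\otimes'h^2$. Here $at'(r)\otimes'b=a\otimes'bs(r)$. It must satisfy
$$(\Delta'\otimes1)\Delta=(1\otimes\Delta)\Delta',\qquad(\Delta\otimes1)\Delta'=(1\otimes\Delta')\Delta .\tag{H1}$$
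* A morphism $S:H\to H$ satisfying
$$S(t(r)ht(r'))=s(r')S(h)s(r),\qquad S(s(r)hs(r'))=t'(r')S(h)t'(r),\tag{H2}$$
$$S(h_1)h_2=t'\partial(h),\qquad h^1S(h^2)=s\varepsilon(h).\tag{H3}$$

The associated right character is $r\triangleleft h=\partial(t'(r)h)$. By (H1) and (H3), $\kappa$ has inverse $a\otimes b\mapsto a^1\otimes S(a^2)b$; see [2, §2].

## 3. From the Galois property to an antipode

In this section $H$ is a finite left bialgebroid with invertible $\kappa$, equipped with a right character of arbitrary twist. Put $\partial(h)=1\triangleleft h$, $t'=t\theta^{-1}$, and $h_+\otimes_th_-=\kappa^{-1}(h\otimes1)$.

We use the standard translation identities [10, Proposition 3.7], whose proofs apply in $\mathcal M$:
$$h_{+1}\otimes h_{+2}h_-=h\otimes1,\qquad h_{1+}\otimes_th_{1-}h_2=h\otimes_t1,\qquad h_+h_-=s\varepsilon(h),\tag{1}$$
$$(hk)_+\otimes(hk)_-=h_+k_+\otimes k_-h_-,\qquad t(r)h_+\otimes h_-=h_+\otimes h_-t(r),\tag{2}$$
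$$h_{+1}\otimes h_{+2}\otimes h_-=h_1\otimes h_{2+}\otimes h_{2-},\qquad h_+\otimes h_{-1}\otimes h_{-2}=h_{++}\otimes h_-\otimes h_{+-}.\tag{3}$$
Also $\kappa^{-1}(s(r)t(r')\otimes1)=s(r)\otimes s(r')$.

Following the idea of obtaining antipodes from right actions on the base (compare [7]), define
$$S(h)=t'(\partial h_+)\,h_- .\tag{4}$$
If the right character comes from a Hopf algebroid, this is its antipode, since $t'(\partial h^1)S(h^2)=S(h^2s(\partial h^1))=S(h)$.

Clearly $St=s$ and $Ss=t'$. By (2),
$$S(hk)=t'\partial\big(t'(\partial h_+)k_+\big)k_-h_-=t'(\partial k_+)\,k_-\,t'(\partial h_+)\,h_-=S(k)S(h).$$
So (H2) holds. From (1) we get $\partial S=\varepsilon$ and
$$S(h_1)h_2=t'\partial(h),\qquad r\triangleleft S(h)=\partial S(hs(r))=h\triangleright r.\tag{5}$$
From (3), and then (1), we get
$$\Delta S(h)=h_-\otimes S(h_+),\qquad S(h_1)_1h_2\otimes S(h_1)_2=1\otimes S(h).\tag{6}$$
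Finally, regard $R$ as a right $H$-module. Then $\kappa_X^{-1}$ induces an isomorphism
$$R\otimes_H(H\otimes X)\cong X,\qquad 1\otimes h\otimes x\mapsto S(h)x.\tag{7}$$

The first assertion of the next lemma is standard; compare [10].

**Lemma 3.** *If a left $H$-module $X$ is finite as a right $R$-module, then its $R$-dual $X^*$ is a left dual in the category of $H$-modules. Moreover, $\psi_{X^*}$ is invertible.*

*Proof.* By (2), $(h\lambda)(x)=h_+\triangleright\lambda(h_-x)$ defines an action on $X^*$. Evaluation is $H$-linear by (1). By (3), the diagonal action on $X\otimes X^*=\operatorname{End}_{-R}(X)$ is $(hF)(x)=h_+F(h_-x)$. Since $h_+h_-=s\varepsilon(h)$, coevaluation is $H$-linear too.

For each module $Z$, precomposition with $\psi_{X^*}$ is the composite bijection
$$\operatorname{Hom}_H(X^*\otimes H,Z)\cong\operatorname{Hom}_H(H,X\otimes Z)\cong\operatorname{Hom}_{R-}(X^*,Z)\cong\operatorname{Hom}_H(H\otimes_sX^*,Z).\qquad\square$$

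Let $V$ be $H$ with the left action $k\cdot h=hS(k)$. Its left $R$-action is $r\cdot h=ht'(r)$, and $S:H\to V$ is left $H$-linear.

**Lemma 4.** *$V$ is the left dual of a left $H$-module. Consequently, the map*
$$\beta:H\otimes'H\to H\otimes_sH,\qquad a\otimes b\mapsto aS(b_1)\otimes b_2$$
*is invertible.*

*Proof.* Let $Y$ consist of the functionals $f:H\to R$ with $f(t(r)h)=f(h)r$, with action $(kf)(h)=f(hk)$. Let $W$ be the dual of the finite left $R$-module $V$. Put
$$\langle h,f\rangle=f(h_1)\triangleleft h_2 .$$
By (1), the map $Y\to W$, $f\mapsto\langle-,f\rangle$, has inverse $\lambda\mapsto(h\mapsto\lambda(h_+)\triangleleft h_-)$. The Takeuchi identity gives $\langle h,t(r)f\rangle=\langle h,f\rangle r$. So $Y$ is finite as a right $R$-module, and the pairing identifies its $R$-dual with $V$.

The pairing descends to $V\otimes Y$, since $\langle hs(r),f\rangle=\langle h,s(r)f\rangle$. By (6) and (5) it is $H$-linear:
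$$\langle hS(k_1),k_2f\rangle=f\big(h_1S(k_1)_1k_2\big)\triangleleft h_2S(k_1)_2=\langle h,f\rangle\triangleleft S(k)=k\triangleright\langle h,f\rangle .$$
Hence $V\cong Y^*$ as $H$-modules. Up to a flip of the source, $\beta$ is $\psi_V$, so Lemma 3 applies. $\square$

**Proposition 5.** *With $\Delta'(h)=\beta^{-1}(1\otimes h)$, the data $(\Delta',\partial,S)$ make $H$ a Hopf algebroid. Its antipode is invertible if and only if $\psi$ is.*

*Proof.* The map $\beta$ commutes with left multiplication by $H$ on the first factor, and with both multiplications by $t(r)$ on the second. Also
$$\beta(as(r)\otimes b)=aS(b_1)\otimes b_2s(r),\qquad\beta(a\otimes s(r)b)=aS(b_1)t'(r)\otimes b_2 .$$
Applying $\beta$ therefore verifies $\Delta'(1)=1\otimes1$ and
$$\Delta'\big(s(p)t(q)\,h\,s(p')t(q')\big)=s(p)h^1s(p')\otimes t(q)h^2t(q'),$$
$$t'(r)h^1\otimes h^2=h^1\otimes s(r)h^2 .$$

*Multiplicativity.* We have
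$$\beta(ah^1\otimes bh^2)=ah^1S((h^2)_1)S(b_1)\otimes b_2(h^2)_2=aS(b_1)\otimes b_2h .$$
Taking $a\otimes b=\Delta'(k)$ gives $\Delta'(kh)=\Delta'(k)\Delta'(h)$.

*Counit and antipode axioms.* Consider the three maps sending $x\otimes_sy$ to $xy$, to $s(\partial x)y$, and to $x\,s\varepsilon(y)$. By (5) and (H2), they send $\beta(a\otimes b)$ to $at'\partial(b)$, $bs\partial(a)$ and $aS(b)$, respectively. Taking $a\otimes b=\Delta'(h)$ gives both counit axioms and the second half of (H3). The first half is in (5). The character axioms
$$\partial(1)=1,\qquad\partial(t'(\partial h)k)=\partial(hk)=\partial(s(\partial h)k)$$
hold because $\triangleleft$ is an action.

*Axiom (H1).* The isomorphism $\beta\otimes1$ sends both sides of the first identity, evaluated at $h$, to $1\otimes h_1\otimes h_2$. For the second identity, define
$$\Lambda:H\otimes_sH\to H\otimes(H\otimes_sH),\qquad x\otimes y\mapsto x_1y_1\otimes x_2\otimes y_2 .$$
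This is well defined by the Takeuchi identity. By (6), $\Lambda\beta=(1\otimes\beta)(\Delta\otimes1)$. Hence $1\otimes\beta$ sends both sides to $h_1\otimes1\otimes h_2$.

*Coassociativity.* The identity just proved gives $(\beta\otimes1)(1\otimes\Delta')=(1\otimes\Delta')\beta$. So $\beta\otimes1$ sends both $(1\otimes\Delta')\Delta'(h)$ and $(\Delta'\otimes1)\Delta'(h)$ to $1\otimes h^1\otimes h^2$.

For the last assertion, if $S$ is invertible then $H\cong V$, so $\psi$ is invertible by Lemma 4. Conversely, (7) identifies $R\otimes_H\psi$ with $S$. $\square$

In particular $h_+\otimes h_-=h^1\otimes S(h^2)$. Using (6), and computing $\beta^{-1}\beta(1\otimes h)$, we obtain
$$\Delta S(h)=S(h^2)\otimes S(h^1),\qquad S(h_1)(h_2)^1\otimes'(h_2)^2=1\otimes'h .\tag{8}$$

## 4. Proof of Theorem 1

Keep the assumptions of Section 3. We first show that either (a) or (b) makes $S$ invertible.

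**Step 1: $S$ is an epimorphism of monoids.** Let $H\otimes_SH$ have the relation $aS(k)\otimes b=a\otimes S(k)b$. It is a quotient of $H\otimes_sH$. In this quotient,
$$1\otimes h=h^1S((h^2)_1)\otimes(h^2)_2=h^1\otimes t'\partial(h^2)=h\otimes1 .$$
So multiplication $H\otimes_SH\to H$ is invertible, and $S:H^{\rm op}\to H$ is an epimorphism.

For a left module $X$, let $\Sigma X$ be $X$ with the right action $x\cdot h=S(h)x$. The functor $\Sigma$ has induction along $S$ as its left adjoint. By the above, the counit of this adjunction is invertible. Hence the unit is invertible at every module isomorphic to some $\Sigma X$.

For a right $R$-module $N$, the unit at $N\otimes_RH$ is $N\otimes_RS:N\otimes_RH\to N\otimes_RV$. Thus
$$N\otimes_RH\cong\Sigma X\text{ as right }H\text{-modules}\quad\Longrightarrow\quad N\otimes_RS\text{ is invertible}.\tag{9}$$

**Step 2: a module to which (9) applies.** Let $G$ consist of the functionals $f:H\to R$ with $f(s(r)h)=rf(h)$. It has the left $H$-action $(kf)(h)=f(hk)$ and a commuting right $R$-action on values, $(fr)(h)=f(h)r$. Write $\otimes_v$ for tensor products over the latter action.

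By finiteness, $G\otimes_v-=\operatorname{Hom}_{R-}(H,-)$ is right adjoint to restriction along $s$. Lemma 3 gives, for every module $Z$,
$$\operatorname{Hom}_H(Z,H\otimes G)\cong\operatorname{Hom}_{R-}(H^*\otimes Z,R)\cong\operatorname{Hom}_{R-}(Z,H)\cong\operatorname{Hom}_H(Z,G\otimes_vH).$$
The resulting isomorphism of left $H$-modules is
$$H\otimes G\to G\otimes_vH,\qquad x\otimes f\mapsto\big(h\mapsto t(f(h_2))h_1x\big).$$
It commutes with right multiplication on the factor $H$. It carries $f\mapsto fr$ to left multiplication by $t(r)$ on that factor.

Apply $R\otimes_H-$, use (7), and put $J=R\otimes_HG$. This gives an isomorphism of right $H$-modules
$$\Sigma G\cong J\otimes_RH .$$
By (9), $J\otimes_RS$ is invertible.

The isomorphism also identifies $G$, with its action on values, with the right $R$-module $J\otimes_RH$, where $h\cdot r=t(r)h$. The maps $r\mapsto\varepsilon(-)r$ and $f\mapsto f(1)$ therefore show that
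$$R\text{ is a retract of }J\otimes_RH\text{ as a right }R\text{-module}.\tag{10}$$

**Step 3: moving $S$ past a module.** For a left module $X$, let $X'$ be $X$ with $H$ acting through $S^2$. The map $\psi_{X'}$ is $\Sigma X\otimes_H\beta$ up to a flip, so it is invertible. Consider the composite
$$H\otimes_sX'\xrightarrow{\psi_{X'}}X'\otimes_RH\xrightarrow{1\otimes S}X'\otimes_RV\cong H\otimes_tX\xrightarrow{\kappa_X}H\otimes X,$$
where the unnamed isomorphism is the flip. By (8), it sends $h\otimes x$ to
$$S(h_2)_1\otimes S(h_2)_2S^2(h_1)x=S((h_2)^2)\otimes S\big(S(h_1)(h_2)^1\big)x=S(h)\otimes x .$$

All these maps are left $R$-linear. Here $r$ acts on the factor $H$ by $s(r)h$ in the source and by $ht'(r)$ in the target, and it acts through $X'$ on the middle terms.

Apply $J\otimes_R-$. The composite becomes $J\otimes_RS$ tensored with $X'$, which is invertible. Hence $(J\otimes_RX')\otimes_RS$ is invertible.

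**Case (a).** Take $X=H$ with $H$ acting through $S^{2m-2}$. The $R$-bimodule underlying $X'$ is then $H$ with both actions twisted by $\theta^{-m}$. If $\theta^m(r)=uru^{-1}$, left multiplication by $s(u)t(u^{-1})$ identifies it with $H$. So $(J\otimes_RH)\otimes_RS$ is invertible. By (10), $S$ is a retract of this morphism, so $S$ is invertible.

**Case (b).** Now $H$ has finite length as an $R^e$-bimodule, where $R^e=R\otimes_kR^{\rm op}$. Since $S^2$ is semilinear for an automorphism of $R^e$, the kernels and images of its powers are sub-bimodules. By Fitting's argument, some $T=S^{2j}$ with $j\ge1$ restricts to an automorphism of the subring $B=T(H)$.

The ring endomorphism $p=(T|_B)^{-1}T$ of $H$ satisfies $pT=T$. By Step 1, $T$ is a ring epimorphism, so $p=\mathrm{id}$. Thus $B=H$, and $T$ and $S$ are bijective.

**The equivalences.** Each of the four conditions implies (B), by [1, Theorem 6.1]. The argument above and Proposition 5 show that 2 implies both 4 and 1. Clearly 4 implies 3, and 3 implies 2 by Section 2.

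To see that 1 implies 2, pass to the coopposite bialgebroid. This exchanges $\kappa$ and $\psi$ and preserves finiteness. The coopposite has the right character $r\triangleleft'h=\theta^{-1}(\theta(r)\triangleleft h)$, with twist $\theta^{-1}$. So the implication from 2 to 1 applies to it.

The last assertion of the theorem holds because (4) recovers any given antipode. $\square$

## 5. A monoidal category of planar diagrams

The counterexample rests on the following construction.

**Proposition 6.** *There is a strict monoidal category $\mathcal D$, with countably many objects and with left duals, and an object $g$, such that:*

1. *$\varphi(X)=X^{**}\otimes g$ is an automorphism of the category $\mathcal D$;*
2. *$g\otimes X=X^{****}\otimes g$ for every object $X$;*
3. *$\mathrm{coev}_g:1\to g\otimes g^*$ has no left inverse.*

The construction is suggested by the bypass moves and the rotation functor in the contact categories of Honda and Tian [6]. The proof uses no contact topology.

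### A lemma on circles

In a disc with six marked boundary points, a *pattern* consists of three disjoint arcs joining these points, with the middle arc joining opposite points. There are three patterns. To *turn* a pattern is to move the endpoints of its middle arc one step clockwise.

**Lemma 7.** *Let $\Gamma_{00}$ be a finite union of disjoint circles in the oriented sphere, meeting each of two disjoint discs $D,D'$ in a pattern. Obtain $\Gamma_{10}$, $\Gamma_{01}$ and $\Gamma_{11}$ by turning in $D$, in $D'$, and in both. If $\Gamma_{00}$ and $\Gamma_{11}$ are connected, then $\Gamma_{10}$ is connected if and only if $\Gamma_{01}$ is.*

*Proof.* By symmetry, assume $\Gamma_{10}$ is connected. Orient the curves as boundaries of the black regions in checkerboard colourings that agree outside the discs. Outside $D$, the circles $\Gamma_{00}$ and $\Gamma_{10}$ consist of the same three oriented arcs.

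Suppose two of the three strands in $D'$ lie on the same arc. Then both circles traverse the three strands in the same cyclic order. This order determines how the curve outside $D'$ pairs the six points of $\partial D'$. So turning in $D'$ produces the same number of components from both circles, and $\Gamma_{01}$ is connected.

Otherwise each arc contains exactly one strand of $D'$. Outside the two discs, the curve then consists of six disjoint arcs from $\partial D$ to $\partial D'$. Label them by $\mathbb Z/6$ clockwise around $D$; the labels run anticlockwise around $D'$.

The two patterns are specified by the labels $i,j\in\mathbb Z/3$ of their middle arcs, and the number of components depends only on $i-j$. Turning in $D$ increases $i$ by one, and turning in $D'$ decreases $j$ by one. So $\Gamma_{10}$ and $\Gamma_{01}$ have the same number of components. $\square$

### Objects

Consider noncrossing matchings in a half-infinite horizontal strip, with bottom points $b_0,b_1,\dots$ and top points $t_0,t_1,\dots$. Let $u_i$ join $t_i$ to $t_{i+1}$, and let $c_i$ join $b_i$ to $b_{i+1}$. In each case the remaining bottom points are joined, in order, to the remaining top points.

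The product $XY$ places $X$ on top of $Y$. It is an absorbing element $0$ if a closed loop appears. Let $M$ be the monoid generated by the $u_i$ and $c_i$. In particular,
$$c_{i+1}u_i=c_iu_{i+1}=1,\qquad c_iu_i=0 .$$

Let $X^{[j]}$ be $X$ with $j$ vertical strands added on the left. Let $X^*$ be the top–bottom reflection of $X^{[1]}$. Both operations fix $0$. Then
$$(XY)^*=Y^*X^*,\qquad u_i^*=c_{i+1},\qquad c_i^*=u_{i+1},\qquad X^{**}=X^{[2]} .$$

Let $g=u_1u_0$, two nested cups, and $n=c_0c_1$, two nested caps. Planar isotopy gives
$$gX=X^{[4]}g,\qquad Xn=nX^{[4]},\qquad n^{[2]}g=1=n\,g^{[2]} .\tag{11}$$

Close up a diagram by joining $t_{2j}$ to $t_{2j+1}$ above the strip and $b_{2j+1}$ to $b_{2j+2}$ below it, for all $j\ge0$. Far to the right, the result is a single zigzag. It therefore consists of one ray starting at $b_0$ and finitely many loops. Put $\chi(X)=1$ if there are no loops. Put $\chi(X)=0$ otherwise, and put $\chi(0)=0$.

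Cut the ray at a bottom point far to the right, and join the cut end to $b_0$ below the picture. We obtain a finite union of circles, which is connected exactly when $\chi(X)=1$.

### Morphisms

Put $\operatorname{supp}X=\{(a,b)\in M^2:\chi(aXb)=1\}$. Consider the category with object set $M$ whose arrows $X\to Y$ are the subsets of $\operatorname{supp}X\cap\operatorname{supp}Y$. Composition is intersection, and $\mathrm{id}_X=\operatorname{supp}X$.

For $p,q\in M$ and $f:X\to Y$, define
$$pfq=\{(a,b):(ap,qb)\in f\}\ :\ pXq\to pYq .$$
This gives commuting left and right actions of $M$ by functors. Call an arrow *full* if it is all of $\operatorname{supp}X\cap\operatorname{supp}Y$. The actions preserve full arrows, and a full endomorphism is an identity.

Let $\eta_i:1\to u_ic_{i+1}$ and $\zeta_i:u_{i+1}c_i\to1$ be the full arrows. Call the arrows $p\eta_iq$ and $p\zeta_iq$ *elementary*. Let $\mathcal D$ be the subcategory they generate, with object set $M$.

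### Proof of Proposition 6

*Monoidal structure.* We must check the interchange law
$$(X'f')\circ(fY)=(fY')\circ(Xf')\qquad\text{for } f:X\to X',\ f':Y\to Y' .$$
It suffices to treat elementary $f$ and $f'$.

Both $\eta_i$ and $\zeta_i$ turn a pattern on the strands $i,i+1,i+2$. Indeed, $\zeta_i$ moves the middle arc from $b_{i+2}t_i$ to $b_{i+1}t_{i+1}$, and $\eta_i$ moves it from $b_{i+1}t_{i+1}$ to $b_it_{i+2}$.

Membership of $(a,b)$ in either side of the interchange law requires $\chi(aXYb)=\chi(aX'Y'b)=1$. The remaining condition is $\chi(aX'Yb)=1$ on the left and $\chi(aXY'b)=1$ on the right. These are equivalent by Lemma 7. So $\mathcal D$ is strict monoidal, with $X\otimes Y=XY$.

*Duals.* The pair $(\mathrm{ev},\mathrm{coev})=(\mathrm{id},\eta_i)$ makes $c_{i+1}$ a left dual of $u_i$. The pair $(\zeta_i,\mathrm{id})$ makes $u_{i+1}$ a left dual of $c_i$. In both cases the triangle identities hold because full endomorphisms are identities. Taking products, $X^*$ is a left dual of $X$ for every $X$.

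Every endomorphism in $\mathcal D$ is idempotent, so every automorphism is an identity. The duality between $X$ and $X^*$ is therefore unique, and in particular does not depend on a factorization of $X$. It follows that $(pfq)^*=q^*f^*p^*$.

The general identities $(\mathrm{coev}_X)^*=\mathrm{ev}_{X^*}$ and $(\mathrm{ev}_X)^*=\mathrm{coev}_{X^*}$ give $\eta_i^{**}=\eta_{i+2}$ and $\zeta_i^{**}=\zeta_{i+2}$. So the double dual functor preserves elementary arrows.

*The three assertions.* Assertion 2 is part of (11). For assertion 1, put $\varphi'(X)=nX^{**}$. By (11),
$$\varphi\varphi'(X)=n^{[2]}X^{[4]}g=X,\qquad\varphi'\varphi(X)=nX^{[4]}g^{[2]}=X .$$
Both functors preserve elementary arrows. An elementary arrow is full, so it is determined by its source and target. Hence the two functors are mutually inverse.

For assertion 3, note that $\chi(1)=1$. On the other hand $\chi(gg^*)=0$, because the nested cups of $g$ form a loop with the closing arcs $t_0t_1$ and $t_2t_3$. Thus $(1,1)$ belongs to $\mathrm{id}_1$ but to no arrow that factors through $gg^*$. $\square$

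## 6. Proof of Theorem 2

**A single generator.** Let $\mathcal A$ have as objects the countable families $(X_i)$ of objects of $\mathcal D$. A morphism $(X_i)\to(Y_j)$ is a matrix of subsets $F_{ji}\subseteq\mathcal D(X_i,Y_j)$. Composition is
$$(F'F)_{li}=\bigcup_j\{f'\circ f: f'\in F'_{lj},\ f\in F_{ji}\}.$$
Identities have $\{\mathrm{id}\}$ on the diagonal and $\emptyset$ elsewhere. We regard objects of $\mathcal D$ as one-member families.

The entrywise product $(X_i)\otimes(Y_j)=(X_iY_j)_{i,j}$ makes $\mathcal A$ monoidal. The family $(X_i^*)$ is a left dual of $(X_i)$, with evaluation and coevaluation supported on the indices $(i,i)$. The functor $\varphi=(-)^{**}\otimes g$ acts entrywise, so it is an equivalence of $\mathcal A$. Also $g\otimes X\cong X^{****}\otimes g$ for each $X$.

Let $P$ be a family in which every element of $M$ occurs countably infinitely often. Every object of $\mathcal A$ is a retract of $P$, and $\varphi P\cong P$. Put $Q=P^*\otimes P$. Since $1$ occurs in $P^*$, every object is also a retract of $Q$.

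**The bialgebroid.** Let $k\mathcal A$ be the free $k$-linear category on the ordinary category $\mathcal A$. Let $\mathcal C$ be the category of $k$-linear presheaves on $k\mathcal A$, with Day convolution. Its tensor product preserves colimits in each variable, and it contains $k\mathcal A$ as a full monoidal subcategory. Put
$$R=\mathcal C(P,P),\qquad H=\mathcal C(Q,Q)^{\rm op},\qquad s(r)=r^*\otimes P,\qquad t(r)=P^*\otimes r .$$
Both $P$ and $Q$ are compact projective generators of $\mathcal C$. So $\mathcal C(P,-)$ is an equivalence onto right $R$-modules, and $U=\mathcal C(Q,-)$ is an equivalence onto left $H$-modules.

Under the adjunction $U(X)\cong\mathcal C(P,P\otimes X)$, the element $s(r)$ acts by postcomposition with $r\otimes X$, and $t(r)$ acts by precomposition with $r$. We have $U(1)=R$. There are associative and unital maps
$$U(X)\otimes_RU(Y)\to U(X\otimes Y),\qquad x\otimes y\mapsto(x\otimes Y)\circ y .$$
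They are bijective. Indeed,
$$\mathcal C(P,Z)\otimes_RU(Y)\to\mathcal C(P,Z\otimes Y)$$
is a natural map between colimit-preserving functors of $Z$, and it is bijective at $Z=P$. Now take $Z=P\otimes X$.

By [9, Theorem 5.1], left bialgebroid structures on an $R^e$-ring correspond to monoidal structures on its left modules for which the forgetful functor to $R$-bimodules is strict monoidal. Transporting structure along the bijections above therefore makes $H$ a left $R$-bialgebroid. The functor $U$ becomes a monoidal equivalence, with $U(Q)=H$.

**The coring is Galois.** By the Yoneda lemma, $\kappa_{UX}$ is invertible if, for every $Z$, the map
$$\mathcal C(Q\otimes X,Z)\to\operatorname{Hom}_{-R}(UX,UZ),\qquad\omega\mapsto\big(x\mapsto(U\omega)(1\otimes x)\big)$$
is bijective. The element $1\in U(Q)$ corresponds to $\mathrm{coev}_P\otimes P$. So this map is the adjunction bijection
$$\mathcal C(P^*\otimes P\otimes X,Z)\cong\mathcal C(P\otimes X,P\otimes Z),$$
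followed by the fully faithful functor $\mathcal C(P,-)$. Hence $\kappa$ is invertible.

**A right character.** Postcomposition makes $\Omega=\mathcal C(g,Q)$ a right $H$-module. By adjunction,
$$\Omega\cong\mathcal C(P^{**}\otimes g,P)=\mathcal C(\varphi P,P).$$
Here $t(r)$ acts by postcomposition with $r$, and $s(r)$ acts by precomposition with $\varphi(r)$.

Choose an isomorphism $j:\varphi P\to P$, and define $\theta\in\operatorname{Aut}R$ by $\varphi(\theta r)=j^{-1}rj$. The bijection $R\to\Omega$, $x\mapsto j\varphi(x)$, then gives a right character with twist $\theta$.

**Finiteness.** Every $Z\in\mathcal A$ is a retract of $P$. So $\mathcal C(P,Z)$ is a direct summand of the right module $R$, and $\mathcal C(Z,P)$ is a direct summand of the left module $R$. We show that each of the four modules $H$ has one of these forms. The isomorphisms below are natural in $x$ and $y$, and we evaluate them at $x\cong P$.

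* For $t(r)h$, use $H\cong\mathcal C(P,P\otimes Q)$.
* For $ht(r)$, use $\mathcal C(Q,P^*\otimes x)\cong\mathcal C(P^{**}\otimes Q,x)$.
* For $hs(r)$, write $Q\cong\varphi Q'$. Then
$$\mathcal C(Q,x^*\otimes P)\cong\mathcal C(x^{**}\otimes Q,P)\cong\mathcal C(\varphi(x\otimes Q'),\varphi P)\cong\mathcal C(x,P\otimes Q'^*).$$
* For $s(r)h$, write $x=\varphi y$. Since $g\otimes Q\cong Q^{****}\otimes g$,
$$\mathcal C(P,x\otimes Q)\cong\mathcal C(\varphi P,\varphi(y\otimes Q^{**}))\cong\mathcal C(P\otimes Q^*,y)\cong\mathcal C(\varphi(P\otimes Q^*),x).$$

So $H$ is finite. By Proposition 5 it is a Hopf algebroid.

**The antipode is not bijective.** Suppose it is. Then $H\cong V$, so Lemma 4 gives $Q\cong Y^*$ for some $Y\in\mathcal C$. Write $\operatorname{add}Z$ for the class of retracts of finite direct sums of copies of $Z$.

The functor $\mathcal C(Y,-)\cong\mathcal C(1,-\otimes Y^*)$ preserves colimits, so $Y\in\operatorname{add}P$. Hence $Q\in\operatorname{add}P^*$, and so $P\in\operatorname{add}P^*$. Dualizing gives $P^*\in\operatorname{add}P^{**}$. Thus every object of $\mathcal A$ lies in $\operatorname{add}P^{**}$.

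Both $(-)^{**}$ and $\varphi$ are fully faithful on $k\mathcal A$. So $-\otimes g$ induces a bijection $\operatorname{End}(P^{**})\to\operatorname{End}(P^{**}\otimes g)$. It is therefore fully faithful on $\operatorname{add}P^{**}$, and hence on $k\mathcal A$.

Consequently the unit of the adjunction $(-\otimes g)\dashv(-\otimes g^*)$ is invertible. In particular $\mathrm{coev}_g$ has a left inverse $\sum_ia_iF_i$, with $a_i\in k$ and $F_i$ morphisms of $\mathcal A$.

The morphisms of $\mathcal A$ form bases of the Hom-modules of $k\mathcal A$, and $k\ne0$. So $F_i\circ\mathrm{coev}_g=\mathrm{id}_1$ in $\mathcal A$ for some $i$. Some member of the single entry of $F_i$ is then a left inverse of $\mathrm{coev}_g$ in $\mathcal D$. This contradicts Proposition 6.

Hence $S$ is not bijective. By Proposition 5, $\psi$ is not invertible. $\square$

**Remark.** The base $R$ of this example is the monoid algebra of $\mathcal A(P,P)$. By Theorem 1, it is not Artinian and no positive power of $\theta$ is inner. The case of a noetherian base with arbitrary twist is not decided here.

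## References

1. G. Böhm, *Internal bialgebroids, entwining structures and corings*, Contemp. Math. 376 (2005), 207–226; arXiv:math/0311244.
2. G. Böhm, *Integral theory for Hopf algebroids*, Algebr. Represent. Theory 8 (2005), 563–599; corrected version, arXiv:math/0403195.
3. G. Böhm, F. Nill, K. Szlachányi, *Weak Hopf algebras I*, J. Algebra 221 (1999), 385–438.
4. S. Chemla, *Integral theory for left Hopf left bialgebroids*, arXiv:2007.09425.
5. S. Chemla, F. Gavarini, N. Kowalzig, *Duality features of left Hopf algebroids*, arXiv:1407.7112.
6. K. Honda, Y. Tian, *Contact categories of disks*, arXiv:1608.08325.
7. N. Kowalzig, H. Posthuma, *The cyclic theory of Hopf algebroids*, arXiv:0904.4736.
8. B. Pareigis, *When Hopf algebras are Frobenius algebras*, J. Algebra 18 (1971), 588–596.
9. P. Schauenburg, *Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules*, Appl. Categ. Structures 6 (1998), 193–222.
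10. P. Schauenburg, *Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)*, Contemp. Math. 267 (2000), 273–299.
11. P. Schauenburg, *The dual and the double of a Hopf algebroid are Hopf algebroids*, arXiv:1504.05057.
12. A. Sciandra, *A noetherian Hopf algebra has bijective antipode*, arXiv:2610.15473.
13. M. Stojić, *Internal Hopf algebroid*, arXiv:2308.14546.
14. M. Takeuchi, *Finite Hopf algebras in braided tensor categories*, J. Pure Appl. Algebra 138 (1999), 59–82.
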